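\documentclass[a4paper,11pt]{article}
\usepackage{enumerate}
\usepackage{amsmath,amsthm,amssymb}

\parskip \medskipamount

\title{The sharp bound for large rainbow matchings in edge-coloured graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{question}{Question}

\begin{document}

\maketitle

\begin{abstract}
A matching in an edge-coloured graph is rainbow if no colour is repeated on it, and the colour degree of a vertex is the number of colours that appear at that vertex. Lo and Tan asked how many vertices force a rainbow matching of size $k$ in a graph of minimum colour degree $k$. They showed that $4k-4$ vertices suffice for $k\ge4$, and Lo later obtained the bound $\frac72k+2$. In this paper, we prove that the answer is exactly $3k-1$ for every $k\ne3$. For properly edge-coloured graphs, we prove that $(2+o(1))k$ vertices suffice, which is asymptotically best possible.
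\end{abstract}

\section{Introduction}

All graphs in this paper are finite and simple. An \emph{edge-coloured graph} is a graph $G$ together with a colour $c(e)$ for each edge $e$. The colouring is \emph{proper} if every colour class is a matching, and a subgraph is \emph{rainbow} if no colour occurs on it twice. The \emph{colour degree} $d^c(v)$ of a vertex $v$ counts the different colours on the edges at $v$. We write $\delta^c(G)$ for the minimum colour degree of $G$. For a proper colouring it equals the minimum degree $\delta(G)$.

Rainbow matchings generalise partial transversals of Latin squares. For instance, Ryser's conjecture~\cite{ryser} asserts that $K_{n,n}$, properly edge-coloured with $n$ colours, has a rainbow perfect matching whenever $n$ is odd. For arbitrary edge-coloured graphs, Kostochka and Yancey~\cite{KY} proved that $\delta^c(G)\ge k\ge4$ guarantees a rainbow matching of size $\lceil k/2\rceil$, as conjectured by Li and Wang~\cite{LW}.

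Much more is true when $G$ has many vertices. Following Wang~\cite{wang}, let $f(k)$ be the least integer such that every properly edge-coloured graph with at least $f(k)$ vertices and minimum degree at least $k$ has a rainbow matching of size $k$. Such a matching covers $2k$ vertices, so $f(k)\ge2k$ for $k\ge2$. Diemunsch et al.~\cite{DFLMPW} proved that $f(k)\le\frac{98}{23}k$. Gy\'arf\'as and S\'ark\"ozy~\cite{GS} proved that $f(k)\le4k-3$, and that $2k$ vertices already give a rainbow matching of size at least $k-2k^{2/3}$.

For colourings that need not be proper, Kostochka, Pfender and Yancey~\cite{KPY} found a rainbow matching of size $k$ in every graph with $\delta^c(G)\ge k$ on $n>\frac{17}4k^2$ vertices. Lo and Tan~\cite{LT} weakened the condition to $n\ge4k-4$ for $k\ge4$, and asked for the least $n$ that works for a given $k$. To our knowledge, the best bound so far is due to Lo~\cite{lo}, both for this problem and for $f(k)$. He showed that $n\ge\frac72k+2$ is enough, and that $n\ge(3+\varepsilon)k+\varepsilon^{-2}$ is enough for bipartite graphs when $0<\varepsilon\le\frac12$.

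We answer the question of Lo and Tan for all $k$. Call an edge-coloured graph \emph{exceptional} if it is the disjoint union of two copies of $K_4$, each properly edge-coloured with three colours.

\begin{thm}\label{main}
Let $k\ge1$, and let $G$ be an edge-coloured graph on $n\ge3k-1$ vertices with $\delta^c(G)\ge k$. Then $G$ has a rainbow matching of size $k$, unless $k=3$ and $G$ is exceptional.
\end{thm}

A construction in Section~\ref{sec:remarks} shows that $3k-1$ cannot be lowered for any $k\ge2$. Its colouring is far from proper, and for proper colourings the trivial lower bound turns out to be asymptotically correct.

\begin{thm}\label{proper}
For every $\varepsilon>0$ and all sufficiently large $k$, every properly edge-coloured graph $G$ on $n\ge(2+\varepsilon)k$ vertices with $\delta(G)\ge k$ has a rainbow matching of size $k$. Hence $f(k)=(2+o(1))k$.
\end{thm}

\section{Main Result}

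We write $|G|$ for the order of $G$ and $c(M)$ for the set of colours on an edge set $M$. An edge is identified with the set of its two ends. A \emph{$C$-matching} is a rainbow matching $M$ with $c(M)=C$. Let $\nu(G)$ be the largest size of a rainbow matching in $G$, and call a rainbow matching of this size \emph{optimal}. Let $D(G)$ be the set of vertices missed by at least one optimal matching, and let $A(G)=V(G)\setminus D(G)$. We say that $G$ is \emph{blocked} if
\[
 d^c(v)\ge\nu(G)+1\quad\text{for all }v\in D(G).
\]
The graph with no vertices counts as blocked.

Here is an outline of the proof. We show that a blocked graph $G$ has at most $3\nu(G)+1$ vertices unless it is exceptional. In a counterexample, we take a largest tree-like configuration with $r$ colours and $3r+1$ vertices, and delete these colours and vertices. What remains is a blocked graph $H$ with $|H|\ge3\nu(H)+1$. A vertex at a leaf of the tree shows that $|A(H)|\ge\nu(H)-1$. On the other hand, every blocked graph satisfies $|H|+|A(H)|\le4\nu(H)$. So equality holds, and this gives enough structure to build a larger tree. The case $r=1$ is treated separately and produces the exceptional graphs.

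Two ideas are taken from Lo~\cite{lo}: imposing the colour degree condition only on $D(G)$, and the use of adapters, whose definition we modify slightly. Let $X\subseteq V(G)$ and a set $C$ of colours both be non-empty. For $T=(X,C)$, let $G-T$ be obtained from $G$ by deleting the vertices in $X$ and all edges with colours in $C$. We call $T$ an \emph{adapter} if
\begin{enumerate}
 \item[(A1)] for each $x\in X$, there is a $C$-matching in $G[X\setminus\{x\}]$;
 \item[(A2)] $G-T$ has a rainbow matching of size $\nu(G)-|C|$.
\end{enumerate}
Combining these matchings shows that every adapter satisfies
\begin{equation}\label{eq:adapter}
 \nu(G-T)=\nu(G)-|C|\qquad\text{and}\qquad X\cup D(G-T)\subseteq D(G).
\end{equation}
The adapter is \emph{closed} if every edge of $G$ between $X$ and $D(G-T)$ has its colour in $C$. Parts (a) and (b) of the next lemma are essentially in~\cite{lo}.

\begin{lem}\label{lem:adapter}
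Let $T=(X,C)$ be an adapter in $G$, let $H=G-T$, and let $d\notin C$ be a colour.
\begin{enumerate}[(a)]
 \item If $G$ is blocked and $T$ is closed, then $H$ is blocked.
 \item Let $xz$ be an edge of colour $d$ with $x\in X$ and $z\in D(H)$. Then $H-z$ has an edge $e$ of colour $d$ such that $(X\cup e\cup\{z\},C\cup\{d\})$ is an adapter.
 \item Let $g$ be an edge of colour $d$ in $G[X]$ such that $G[X\setminus g]$ has a $C$-matching. Then $H$ has an edge $e$ of colour $d$ such that $(X\cup e,C\cup\{d\})$ is an adapter.
\end{enumerate}
\end{lem}

\begin{proof}
(a) By~\eqref{eq:adapter}, a vertex of $D(H)$ sees at least $\nu(H)+1$ colours outside $C$. As $T$ is closed, its edges in these colours belong to $H$.

(b) Let $M$ be an optimal matching of $H$ missing $z$, and let $N$ be a $C$-matching in $G[X\setminus\{x\}]$. The matching $M\cup N\cup\{xz\}$ is too large to be rainbow, so some $e\in M$ has colour $d$. Now $M\setminus\{e\}$ gives (A2). For (A1), the matching $N\cup\{xz\}$ misses both ends of $e$, and any vertex of $X\cup\{z\}$ is missed by the union of $\{e\}$ and a suitable $C$-matching in $G[X]$.

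(c) Let $M$ be any optimal matching of $H$, and let $N$ be a $C$-matching in $G[X\setminus g]$. Argue as in (b), with $g$ in place of $xz$.
\end{proof}

A \emph{twin} is a set $P$ of two disjoint edges of the same colour, and we denote this colour by $c(P)$. A \emph{twin tree} is a non-empty set $T$ of twins of distinct colours such that the bipartite incidence graph between the twins and their vertices is a tree. A twin tree with $r$ twins has $3r+1$ vertices. Adding a twin of a new colour with exactly one vertex in $V(T)$ gives another twin tree.

A twin $Q\in T$ is a \emph{leaf} if exactly one of its vertices lies in other twins of $T$. In this case $T\setminus\{Q\}$ is a twin tree. If $r\ge2$, then $T$ has at least two leaves, as one sees by removing the nodes of degree one from the incidence tree.

We also write $T$ for $(V(T),c(T))$. Every twin tree satisfies (A1): root the incidence tree at $x$, and take from each twin the edge that avoids its parent. We call $T$ \emph{good} if it also satisfies (A2), and we regard a single twin as a twin tree. Lemma~\ref{lem:adapter}(b) gives the following.

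\textbf{Fact A.} A good twin tree with the largest possible number of twins is a closed adapter.

The next lemma describes blocked graphs with no good twin. It uses the switching argument of~\cite{LT} and~\cite{lo}.

\begin{lem}\label{lem:switch}
Let $G$ be blocked and have no good twin. Let $M$ be an optimal matching and let $s=|G|-2|M|$. Then $s\le|M|$, and $M$ can be split into edges $x_1y_1,\dots,x_sy_s$ and a set $U$ of $|M|-s$ further edges so that
\begin{enumerate}[(a)]
 \item for each colour $d\notin c(U)$, some optimal matching contains $U$ and does not use $d$;
 \item $A(G)\subseteq\{y_1,\dots,y_s\}\cup V(U)$;
 \item if $U=\emptyset$ and $s\ge1$, then $y_s\notin A(G)$.
\end{enumerate}
\end{lem}

\begin{proof}
No edge is vertex-disjoint from an optimal matching, since it would form a good twin with an edge of that matching. Let $z_1,\dots,z_s$ be the vertices missed by $M$. We choose the edges $x_iy_i$ one at a time, with $y_i$ adjacent to $z_i$. Put $U_i=M\setminus\{x_jy_j:j\le i\}$. Call an optimal matching \emph{$i$-standard} if it consists of $U_i$ and one of $x_jy_j$, $y_jz_j$ for each $j\le i$. We maintain two properties, both trivial for $i=0$:
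\begin{enumerate}[(i)]
 \item for each colour $d\notin c(U_i)$, some $i$-standard matching does not use $d$;
 \item for each $j\le i$, some $i$-standard matching misses $x_j$.
\end{enumerate}

Suppose that they hold for $i-1$, where $1\le i\le s$. Then $z_i$ has no neighbour among $z_1,\dots,z_s$ and, by (ii), none among $x_1,\dots,x_{i-1}$. At least $|M|+1-|U_{i-1}|=i$ edges at $z_i$ have colours outside $c(U_{i-1})$. One of them avoids $y_1,\dots,y_{i-1}$, so it has the form $y_iz_i$ with $x_iy_i\in U_{i-1}$. Take an $(i-1)$-standard matching not using $c(y_iz_i)$, and replace $x_iy_i$ by $y_iz_i$. The result is $i$-standard, misses $x_i$ and does not use $c(x_iy_i)$. Every $(i-1)$-standard matching is also $i$-standard, so (i) and (ii) hold for $i$. Taking $i=s$ proves $s\le|M|$, (a) and (b).

In (c), the vertex $z_s$ has at least $s+1$ neighbours, all in $\{y_1,\dots,y_s,x_s\}$. Hence $x_sz_s$ is an edge. If $c(x_sz_s)=c(x_sy_s)$, let $M'=M$. Otherwise, let $M'$ be an $(s-1)$-standard matching not using $c(x_sz_s)$. Replacing $x_sy_s$ by $x_sz_s$ in $M'$ gives an optimal matching missing $y_s$.
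\end{proof}

\begin{lem}\label{lem:count}
Every blocked graph $G$ satisfies $|G|+|A(G)|\le4\nu(G)$. The inequality is strict if $G$ has a good twin tree with at least two twins.
\end{lem}

\begin{proof}
We use induction on $m=\nu(G)$. If $G$ has no good twin tree, then Lemma~\ref{lem:switch} gives $|G|=2m+s$ and $|A(G)|\le2m-s$. Otherwise, let $T$ be a largest good twin tree, with $r$ twins. By Fact~A and Lemma~\ref{lem:adapter}(a), $H=G-T$ is blocked. By~\eqref{eq:adapter}, $A(G)\subseteq A(H)$, so
\[
 |G|+|A(G)|\le3r+1+|H|+|A(H)|\le3r+1+4(m-r)=4m-(r-1).\qedhere
\]
\end{proof}

\begin{lem}\label{lem:small}
Let $G$ be blocked with $|G|\ge3\nu(G)+2$. If no good twin tree in $G$ has more than one twin, then $G$ is exceptional.
\end{lem}

\begin{proof}
Let $m=\nu(G)$. Choose vertex-disjoint twins $P_1,\dots,P_q$ of distinct colours, with $q\ge0$ as large as possible, such that deleting their vertices and colours leaves a graph $F$ with $\nu(F)=m-q$. Then $F$ has no good twin.

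An optimal matching of $F$ can be combined with either edge of each twin. Hence each $P_i$ is good, and so closed by Fact~A. For the same reason, $D(G-P_i)$ contains $D(F)$ and all vertices of the other twins. It follows that $A(G-P_i)\subseteq A(F)$, and that all edges between $V(P_i)$ and $D(F)$ have colour $c(P_i)$. As $D(F)\subseteq D(G)$, the graph $F$ is blocked.

Apply Lemma~\ref{lem:switch} to $F$, and put $u=|U|$ and $S=\{y_1,\dots,y_s\}\cup V(U)$. We have $m=q+s+u$ and $|G|=4q+3s+2u$, so $q\ge u+2$. Let $v\in V(P_i)$. Since $P_i$ is closed, every colour at $v$ appears on an edge from $v$ to $V(P_i)\cup A(G-P_i)$. Therefore
\[
 m+1\le d^c(v)\le3+|A(G-P_i)|\le3+|S|=3+s+2u\le m+1.
\]
Equality holds throughout. Thus $q=u+2$,
\begin{equation}\label{eq:S}
 A(G-P_i)=A(F)=S\quad\text{for all }i,
\end{equation}
and each $v\in V(P_i)$ is joined to the $m+1$ other vertices of $V(P_i)\cup S$ by edges of distinct colours.

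Call a colour $d$ \emph{spare} if $d\notin c(U)\cup\{c(P_1),\dots,c(P_q)\}$. For such $d$, Lemma~\ref{lem:switch}(a) gives an optimal matching $M_d\supseteq U$ of $F$ not using $d$. Suppose that an edge $vy$ has a spare colour $d$, where $v\in V(P_i)$ and $yy'\in U$. Fix $j\ne i$. Replace $yy'$ by $vy$ in $M_d$, and add an edge avoiding $v$ from each twin other than $P_j$. This is an optimal matching of $G-P_j$ missing $y'$, contrary to~\eqref{eq:S}. So no edge between any $V(P_i)$ and $V(U)$ has a spare colour.

Suppose that $u\ge1$, so $q\ge3$. A vertex $v\in V(P_1)$ sends $2u>u$ distinct colours to $V(U)$, and none of them is spare or equal to $c(P_1)$. So we may assume that $c(vy)=c(P_2)$ for some $yy'\in U$. A vertex of $P_2$ sends at least $m+1-u-q=s+1$ edges of spare colours to $V(P_2)\cup S$, and at most $s$ of them end in $S$. Hence some edge $g$ inside $V(P_2)$ has a spare colour $d$. Take $(M_d\setminus\{yy'\})\cup\{vy,g\}$, and add the edge of $P_1$ avoiding $v$ and one edge from each $P_i$ with $i\ge4$. This is a rainbow matching of size $m-1$ in $G-P_3$ missing $y'$, again contrary to~\eqref{eq:S}.

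Hence $u=0$ and $q=2$. By~\eqref{eq:S} and Lemma~\ref{lem:switch}(c), $s=0$. So $m=2$, $|G|=8$, and each $V(P_i)$ induces a properly edge-coloured $K_4$. There is no edge between the two copies, as its colour would equal both $c(P_1)$ and $c(P_2)$. Finally, two disjoint edges in one copy have the same colour, for otherwise an edge of the other copy would extend them to a rainbow matching of size three. Thus $G$ is exceptional.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We prove the following statement by induction on $m=\nu(G)$:
\begin{equation}\label{eq:goal}
 \text{every blocked graph $G$ with $|G|\ge3\nu(G)+2$ is exceptional.}
\end{equation}
This implies the theorem. Indeed, if $\delta^c(G)\ge k>\nu(G)$ and $|G|\ge3k-1$, then $G$ is exceptional by~\eqref{eq:goal}. So $\delta^c(G)=3$ and $\nu(G)=2$, which forces $k=3$.

Let $G$ be blocked with $|G|\ge3m+2$. By Lemma~\ref{lem:small}, which in particular covers $m\le1$, it is enough to reach a contradiction when a largest good twin tree $T=(X,C)$ has $r\ge2$ twins. Put $H=G-T$ and $h=\nu(H)=m-r$. By Fact~A, $T$ is closed, so $H$ is blocked. Also $|H|\ge3h+1$. Since $X\subseteq D(G)$ and $T$ is closed, we have the following.

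\textbf{Fact B.} Each vertex of $X$ lies in at least $h+1$ edges with colours outside $C$, and all these edges end in $X\cup A(H)$.

For a suitable vertex in a leaf, at most two of these edges end in $X$.

\textbf{Claim.} Let $Q=\{ab,a'b'\}$ be a leaf of $T$, where $a\in V(T\setminus\{Q\})$. Then every edge from $b$ to $V(T\setminus\{Q\})$ has its colour in $C$.

\textit{Proof of Claim.}
First consider any adapter $(X',C')$ with $|X'|\le3|C'|$. Repeated use of Lemma~\ref{lem:adapter}(b) extends it to a closed adapter $T^*=(X^*,C^*)$ with $3|C^*|-|X^*|=3|C'|-|X'|$. The graph $G-T^*$ is blocked, $\nu(G-T^*)<m$, and
\[
 |G-T^*|\ge3\nu(G-T^*)+2+(3|C'|-|X'|).
\]
By induction, $G-T^*$ is exceptional, and hence $|X'|=3|C'|$. In particular,
\begin{equation}\label{eq:noslack}
 \text{no adapter $(X',C')$ has $|X'|<3|C'|$.}
\end{equation}
Note also that every vertex of the exceptional graph $G-T^*$ lies in $D(G-T^*)$.

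Now suppose that $bx$ has colour $d\notin C$, where $x\in V(T\setminus\{Q\})$. By (A1) for $T\setminus\{Q\}$, the edge $a'b'$ extends to a $C$-matching in $G[X\setminus\{b,x\}]$. Lemma~\ref{lem:adapter}(c) gives an edge $e$ of colour $d$ in $H$ such that $T_1=(X\cup e,C\cup\{d\})$ is an adapter. It has $3(r+1)$ vertices and $r+1$ colours. Extend it to $T^*$ as above.

Suppose first that $T^*\ne T_1$. Then the last step added a vertex $z$ and an edge $e'$ to some adapter $(X',C')$. As $z\in D(G)$, at least $m+1-|C^*|=3$ edges at $z$ have colours outside $C^*$. They all end in $X^*$, because $T^*$ is closed and $A(G-T^*)=\emptyset$. So one of them is $zx'$ with $x'\in X'$. Adding $e'$ to a $C'$-matching in $G[X'\setminus\{x'\}]$ gives a $C^*$-matching in $G[X^*\setminus\{z,x'\}]$. Applying Lemma~\ref{lem:adapter}(c) to $T^*$ and $zx'$ now contradicts~\eqref{eq:noslack}.

Therefore $T_1$ is closed, $H_1=G-T_1$ is exceptional, and $h=3$. It follows that every edge of $H$ not in $H_1$ has colour $d$. Thus both ends of $e$ have colour degree one in the blocked graph $H$, so both lie in $A(H)$. Let $w\in V(H_1)$. Adding $e$ to an optimal matching of $H_1$ missing $w$ shows that $w\in D(H)$. So $w$ sees at least four colours in $H$, and hence $H$ has an edge $ww'$ of colour $d$ with $w'$ outside the copy of $K_4$ containing $w$. The graph $H_1$ has two disjoint rainbow triangles avoiding $w$ and $w'$, and they contain a rainbow matching of size two. Together with $ww'$, it forms an optimal matching of $H$ missing an end of $e$. This contradiction proves the claim. \qed

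By Fact~B and the claim, $|A(H)|\ge h-1$. Since $|H|\ge3h+1$, Lemma~\ref{lem:count} holds with equality for $H$. Hence $|H|=3h+1$, $|A(H)|=h-1$, and no good twin tree of $H$ has more than one twin. As $|H|>3h$, Lemma~\ref{lem:switch} shows that $H$ has a good twin $P$, which is closed in $H$ by Fact~A. So $F=H-P$ is blocked, with $\nu(F)=h-1$ and $|F|=3h-3$. By Lemma~\ref{lem:count}, $|A(F)|\le h-1$.

Fix $w\in V(P)$, and note that $w\in D(H)\subseteq D(G)$. The edges of $G$ from $w$ to $V(P)\cup A(F)$ carry at most $h+2$ colours, including $c(P)$. So at least $m+1-(h+2)=r-1$ colours other than $c(P)$ appear on edges from $w$ to $X\cup D(F)$. All of them lie in $C$, since $T$ is closed in $G$ and $P$ is closed in $H$. As $T$ has at least two leaves, there are a leaf $Q=\{ab,a'b'\}$ and a vertex $x\in X\cup D(F)$ such that $wx$ is an edge of colour $c(Q)$. Put $T_0=T\setminus\{Q\}$, and label $Q$ so that $a\in V(T_0)$. We find a good twin tree with $r+1$ twins in each of three cases.

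\textit{Case 1: $x\in D(F)\cup\{a',b'\}$.} Add the twins $\{ab,wx\}$ and $P$ to $T_0$, in this order. An optimal matching of $F$ missing $x$ shows that the resulting twin tree is good.

\textit{Case 2: $x\in V(T_0)$.} Add the twins $\{xw,a'b'\}$ and $P$ to $T_0$. Any optimal matching of $F$ shows that the resulting twin tree is good.

\textit{Case 3: $x=b$.} By Fact~B and $|A(H)|=h-1$, at least two edges from $a'$ to $X$ have colours outside $C$. Neither is $a'b'$, so one of them is $a'x'$ with $x'\in V(T_0)$. Let $M$ be an optimal matching of $H$ missing $w$, and let $N$ be a $c(T_0)$-matching on $V(T_0)\setminus\{x'\}$. The matching $M\cup N\cup\{bw,a'x'\}$ has $m+1$ edges, so it is not rainbow. Hence some $e\in M$ has colour $c(a'x')$. Add the twins $\{x'a',e\}$ and $\{a'b',bw\}$ to $T_0$. The matching $M\setminus\{e\}$ shows that the resulting twin tree is good.

Each case contradicts the choice of $T$. This proves~\eqref{eq:goal}, and with it the theorem.
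\end{proof}

\section{Proper Colourings}

A \emph{fractional matching} of a hypergraph is a non-negative weighting $t$ of its edges with total weight at most $1$ at every vertex. Its \emph{size} is $\sum_et(e)$. We need Kahn's version of the Frankl--R\"odl--Pippenger theorem.

\begin{thm}[Kahn~\cite{kahn}]\label{thm:kahn}
For every $\gamma>0$ there is $\xi>0$ with the following property. Let $t$ be a fractional matching of a $3$-uniform hypergraph such that $\sum_{e\supseteq\{x,y\}}t(e)\le\xi$ for all distinct vertices $x,y$. Then the hypergraph has a matching of size at least $(1-\gamma)\sum_et(e)$.
\end{thm}

In a counterexample to Theorem~\ref{proper}, linear programming duality will give a set of $k-o(k)$ vertices and colours, each lying on many edges. We match all of them using Theorem~\ref{thm:kahn} and a random reserve, as in the sampling trick of Munh\'a Correia, Pokrovskiy and Sudakov~\cite{MPS}. Theorem~\ref{main} supplies the remaining $o(k)$ edges.

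\begin{proof}[Proof of Theorem~\ref{proper}]
Suppose that, for some fixed $0<\varepsilon<1$, there is a sequence of counterexamples $G$ with $k\to\infty$. Asymptotic notation refers to this sequence, and is uniform over vertices and colours. By Theorem~\ref{main}, $n\le3k$.

Let $\Omega$ be the set of all vertices and colours of $G$, which we call \emph{elements}. In this proof, an edge $uv$ is regarded as the triple $\{u,v,c(uv)\}\subseteq\Omega$. Rainbow matchings are then the matchings of a $3$-uniform hypergraph. Since the colouring is proper, any two elements lie in at most one common edge.

By Theorem~\ref{thm:kahn}, a fractional matching with all weights at most $k^{-1/2}$ has size at most $k+o(k)$. By duality, there are non-negative weights $y$ on $\Omega$ and $z$ on $E(G)$ such that
\[
 y(e)+z(e)\ge1\ \text{ for all }e\in E(G),\qquad y(\Omega)+k^{-1/2}z(E(G))\le k+o(k).
\]
Here the weight of a set is the sum of the weights of its members.

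For each vertex $v$, fix a set $E_v$ of $k$ edges at $v$, and let $L_v$ be the set of the $2k$ elements other than $v$ in these edges. Call $v$ \emph{typical} if $z(E_v)\le k^{3/4}$. As $z(E(G))=O(k^{3/2})$, all but $o(k)$ vertices are typical. Summing the inequality $|y(e)-1|\le y(e)-1+2z(e)$ over $E_v$, we see that every typical $v$ satisfies
\begin{equation}\label{eq:dual}
\begin{split}
 y(\Omega\setminus L_v)+\sum_{e\in E_v}|y(e)-1|&\le ky(v)+y(\Omega)-k+2k^{3/4}\\
 &\le(y(v)+\eta)k,
\end{split}
\end{equation}
where $0<\eta=o(1)$. Let $\alpha$ be the least weight of a typical vertex. For such a vertex, \eqref{eq:dual} gives $(n-k-o(k))\alpha\le(\alpha+\eta)k$. Since $n\ge(2+\varepsilon)k$, we get $\alpha=o(1)$.

Put $\beta_0=\max\{\alpha,\eta\}$ and $\beta_{j+1}=\sqrt{\beta_j}$, and let $J\to\infty$ so slowly that $\beta_J=o(1)$. For some $j<J$, at most $n/J=o(k)$ vertices have weight in $(\beta_j,\beta_{j+1}]$. Let $\beta=\beta_{j+1}$, and define
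\begin{align*}
 B&=\{v\in V(G):\text{$v$ is typical and }y(v)\le\beta^2\},\\
 Y&=\{v\in V(G):y(v)>\beta\},\\
 C&=\{d\in\Omega\setminus V(G):y(d)\ge1-\beta/2\}.
\end{align*}
Then $B\ne\emptyset$ and $|B|=n-|Y|-o(k)$. Let $S=Y\cup C$. For $s\in S$, an \emph{$s$-edge} is an edge $e$ with $e\cap S=\{s\}$.

Let $v\in B$, so that the right-hand side of~\eqref{eq:dual} is at most $2\beta^2k$. Each element of $S$ has weight at least $\beta$, so $|S\setminus L_v|\le2\beta k$. If $e\in E_v$ contains two elements of $S$, then $y(e)\ge1+\beta/2$. If it contains none and both its ends are in $B$, then $y(e)\le1-\beta/2+2\beta^2\le1-\beta/4$. By~\eqref{eq:dual}, at most $8\beta k$ edges of $E_v$ are of these two kinds. Only $o(k)$ edges of $E_v$ end outside $B\cup Y$, so all but $o(k)$ edges of $E_v$ contain exactly one element of $S$.

It follows that $|S|=k+o(k)$, and that each $v\in B$ lies in an $s$-edge for all but $o(k)$ elements $s\in S$. By double counting, there is a set $S'\subseteq S$ with $k-o(k)\le|S'|<k$ such that, for each $s\in S'$, the $s$-edges cover all but $o(k)$ vertices of $B$.

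Deleting the vertices and colours in $S'$ from $G$ leaves a properly edge-coloured graph with more than $k$ vertices and minimum degree at least $k-|S'|=o(k)$. By Theorem~\ref{main}, it has a rainbow matching $M_0$ of size $k-|S'|$. It remains to extend $M_0$ by one $s$-edge for each $s\in S'$.

For each $s\in S'$, discard the $s$-edges that share an element with an edge of $M_0$. There are at most $3|M_0|=o(k)$ of them. Give each remaining $s$-edge $e$ the multiplicity $\mu(e)=1$ if $s\in Y$ and $\mu(e)=2$ if $s\in C$. Since $e$ has at most $\mu(e)$ ends in $B$, the remaining $s$-edges have total multiplicity at least $n-|Y|-o(k)\ge k$.

Choose $R\subseteq\Omega\setminus S$ by including each element independently with probability $p=\varepsilon/20$. For fixed $s$, the $s$-edges are disjoint apart from $s$. So by Chernoff's inequality and a union bound, we can fix $R$ such that the following hold for all $s\in S'$. At least $p^2k/3$ of the $s$-edges lie in $R\cup\{s\}$, and the $s$-edges avoiding $R$ have total multiplicity
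\[
 \mu_s\ge(1-p)^2(n-|Y|)-o(k)\ge n-|Y|-6pk-o(k)\ge2|S|-|Y|=|Y|+2|C|.
\]

Consider the hypergraph of all $s$-edges avoiding $R$, where $s\in S'$, and give each such $s$-edge the weight $t(e)=\mu(e)/\mu_s$. Each element of $S'$ receives total weight $1$, and the elements of $S\setminus S'$ receive none. An element outside $S$ lies in at most one $s$-edge for each $s$, so it receives at most $(|Y|+2|C|)/\min_s\mu_s\le1$. Thus $t$ is a fractional matching of size $|S'|$ whose weights are $O(1/k)$. By Theorem~\ref{thm:kahn}, this hypergraph has a matching $M_1$ covering all but $o(k)$ elements of $S'$.

Finally, for each uncovered $s\in S'$ in turn, pick an $s$-edge inside $R\cup\{s\}$ that is disjoint from those picked before. This is possible because each of the $o(k)$ earlier choices excludes at most two of at least $p^2k/3$ candidates. These edges, together with $M_0$ and $M_1$, form a rainbow matching of size $k$, a contradiction.
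\end{proof}

\section{Remarks}\label{sec:remarks}

Theorem~\ref{main} is sharp for every $k\ge2$. To see this, we add a rainbow clique to Drisko's example~\cite{drisko} of a row-Latin rectangle with no transversal. Given $n$ with $k+1\le n\le3k-2$, partition $n$ vertices into a copy of $\mathbb Z_k$ and two sets $B_0,B_1$, each of size at most $k-1$. Join each $i\in\mathbb Z_k$ to each vertex of $B_j$ by an edge of colour $i+j\in\mathbb Z_k$. Also join every two vertices of $\mathbb Z_k$, using a new colour for each edge. This graph has minimum colour degree exactly $k$.

Every edge meets $\mathbb Z_k$, so a matching of size $k$ must match $\mathbb Z_k$ into $B_0\cup B_1$. If it uses $t$ vertices of $B_1$, then $1\le t\le k-1$, and its colours sum to $t+\sum_{i\in\mathbb Z_k}i$. If it were rainbow, it would use each colour of $\mathbb Z_k$ once, giving $t\equiv0\pmod k$. So there is no rainbow matching of size $k$. Hence the answer to the question of Lo and Tan is $3k-1$ for $k\ne3$, and $9$ for $k=3$.

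For proper colourings, Theorem~\ref{main} gives $f(k)\le3k-1$ for all $k\ne3$, and Theorem~\ref{proper} gives the leading term of $f(k)$. We have not determined $f(k)$ exactly. The bound $f(k)\le2k+2$ would imply that every Latin square of order $k+1$ has a partial transversal of size $k$, which Montgomery~\cite{montgomery} proved for large $k$.

\begin{question}
Is there a constant $K$ such that $f(k)\le2k+K$ for all $k$?
\end{question}

\end{document}
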